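\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cyclic}{\mathfrak{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Special symmetric Killing 2-tensors without prolongation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K.~Heil and T.~Jentsch identified a special class of symmetric Killing 2-tensors with the parallel algebraic curvature tensors on the metric cone. They deduced that, among complete simply connected Riemannian manifolds, only the unit sphere and Sasakian manifolds carry non-trivial tensors of this class. We give short proofs of both theorems. The correspondence is obtained in every signature from the Ricci identity and linear algebra. The classification is read off from the isotropy representations of spheres, without branching rules.
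\end{abstract}

\section{Introduction}
A tensor field of a given symmetry type on a pseudo-Riemannian manifold $(M^n,g)$ is called Killing when the Cartan component of its covariant derivative is zero. This is an equation of finite type, so its solutions are the parallel sections of a larger bundle, the prolongation (cf.~\cite{BCEG}). For symmetric tensors the prolongation has been made explicit several times, for instance in~\cite{HTY,GL,EL}. Its curvature terms are lengthy already in valence two.

\subsection{Killing forms and the cone}
For certain Killing tensors one can work instead with the Levi-Civita connection of the cone over $M$. C.~B\"ar~\cite{Bae} used the cone to classify manifolds with real Killing spinors, and U.~Semmelmann~\cite{Se} showed that special Killing $p$-forms on $M$ amount to parallel $(p+1)$-forms on the cone. In both cases the classification then rests on a theorem of S.~Gallot~\cite{Ga} and on Berger's list of holonomy groups.

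\subsection{An outline for symmetric tensors}
\begin{definition}
A symmetric 2-tensor $\kappa$ is called Killing if $\nabla_x\kappa(x,x)=0$ for every tangent vector $x$.
\end{definition}

Heil and Jentsch~\cite{HJ} found the counterpart of Semmelmann's results for these tensors. Their two main theorems are Theorems~\ref{th:1} and~\ref{th:2} below. The statements are theirs; the purpose of this article is to simplify the proofs. No result of~\cite{HJ} is used. The proofs in~\cite{HJ} have three long parts, which we replace as follows.

\begin{itemize}
\item To obtain a parallel tensor on the cone, they compute the full prolongation of the Killing equation and compare it with that of a sphere. We lift $\kappa$ to a Killing tensor $K$ on the cone. The hypotheses then say that the first three covariant derivatives of $K$ commute, and so $\hat\nabla^3K=0$ exactly as in flat space (Proposition~\ref{p:cone}).
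\item To show that their system~\eqref{eq:b1},~\eqref{eq:b2} forces $\kappa$ to be Killing, they use a series of trace identities, an irreducibility lemma and Berger's theorem. The last two tools belong to definite signature. We use one pointwise lemma, valid in all signatures (Lemma~\ref{le:cubic}).
\item To count the holonomy invariant curvature tensors, they use branching rules and triality. We observe that such a tensor is determined by the value of $\kappa$ at a single point, which reduces the count to symmetric bilinear forms (Section~\ref{se:class}). The theorems of Gallot and Berger enter here in the same way as in~\cite{HJ}.
\end{itemize}

The lift $K$ is not new. It is remarked without proof in~\cite{HJ} that the tensor on the cone is a Young projection of $\hat\nabla^2K$. The projective version of the lift, and its use when the tractor connection is flat, are due to A.~R.~Gover and T.~Leistner~\cite{GL}. The flat case itself is classical (cf.~\cite{Th,McMS}).

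\section{Symmetrized algebraic curvature tensors}
We abbreviate $T(v_1,v_2,v_3)$ to $T_{123}$, and similarly in other valences. The symbol $\cyclic$ denotes a cyclic sum.

Let $S$ be a 4-tensor which is symmetric in its first two and in its last two arguments. It is a \emph{symmetrized algebraic curvature tensor} if $S(u,v,v,v)=0$ for all $u,v$, that is, if $\cyclic_{234}S_{1234}=0$. In this case $S(u,u,v,v)=-2S(u,v,u,v)$. The right hand side is symmetric in $u$ and $v$, so polarization gives
\begin{equation}\label{eq:sym}
S_{1234}=S_{3412},\qquad S(u,v,u,w)=-\tfrac12\,S(u,u,v,w).
\end{equation}
By the same argument one could equally require $S(u,u,u,v)=0$. The map $A\mapsto A_{1324}+A_{2314}$ is the usual isomorphism from algebraic curvature tensors onto the symmetrized ones.

\subsection{Products}
For a 3-tensor $\beta$ which is symmetric in its last two arguments, put $\beta^\circ_{123}:=\beta_{123}-\frac13\cyclic_{123}\beta_{123}$. The products of~\cite{HJ} are defined there by Young symmetrizers. Written out, they read as follows.

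\begin{definition}
For 1-forms $\lambda,\lambda'$, symmetric 2-tensors $\alpha,\alpha'$, 2-forms $\omega,\omega'$ and $\beta$ as above,
\begin{align*}
(\lambda\bullet\lambda')_{12}&:=\lambda_1\lambda'_2+\lambda_2\lambda'_1,\\
(\alpha\owedge\lambda)_{123}&:=\lambda_1\alpha_{23}-\tfrac12(\lambda_2\alpha_{13}+\lambda_3\alpha_{12}),\\
(\beta\owedge\lambda)_{1234}&:=\lambda_1\beta^\circ_{234}+\lambda_2\beta^\circ_{134}+\lambda_3\beta^\circ_{412}+\lambda_4\beta^\circ_{312},\\
(\alpha\owedge\alpha')_{1234}&:=\alpha_{12}\alpha'_{34}+\alpha_{34}\alpha'_{12}-\tfrac12(\alpha_{13}\alpha'_{24}+\alpha_{14}\alpha'_{23}+\alpha_{23}\alpha'_{14}+\alpha_{24}\alpha'_{13}),\\
(\omega\owedge\omega')_{1234}&:=\omega_{13}\omega'_{24}+\omega_{14}\omega'_{23}+\omega_{23}\omega'_{14}+\omega_{24}\omega'_{13}.
\end{align*}
\end{definition}

The cyclic sum of $\alpha\owedge\lambda$ is zero. Setting $v_2=v_3=v_4$ shows that the last three products are symmetrized algebraic curvature tensors. To state Theorem~\ref{th:1} we also need the Young projector
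\begin{equation}\label{eq:P}
(\mathrm PT)_{1234}:=\tfrac1{12}\,\cyclic_{12}\cyclic_{34}\,(T_{1234}-T_{3214}-T_{1432}+T_{3412}).
\end{equation}
If $S$ is a symmetrized algebraic curvature tensor, the bracket is $2S_{1234}-2S_{1432}$, and $\cyclic_{34}$ turns it into $6S_{1234}$. Hence $\mathrm PS=S$.

\section{The main results}
Let $(M,g)$ be pseudo-Riemannian, and write $\ip xy=g(x,y)$ and $x^\sharp=\ip x\cdot$. Our conventions are
\[
R_{x,y}=\nabla^2_{x,y}-\nabla^2_{y,x},\qquad (x\wedge y)z=\ip xz\,y-\ip yz\,x,
\]
so that $R_{x,y}=-x\wedge y$ on the unit sphere. Endomorphisms act on covariant tensors by $(A\cdot T)(x_1,\dots,x_k)=-\sum_iT(x_1,\dots,Ax_i,\dots,x_k)$. The direction of differentiation is the first argument of $\nabla T$.

The cone is $\hat M=M\times\R_+$ with the metric $\hat g=r^2g+\dd r^2$. We embed $M$ by $\iota(p)=(p,1)$, and we use the same letter for a tensor on $M$ and for its pullback to $\hat M$. A symmetrized algebraic curvature tensor $S$ on $\hat M$ gives a symmetric 2-tensor on $M$,
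\begin{equation}\label{eq:kappaS}
\kappa:=\tfrac12\,\iota^*S(\partial_r,\partial_r,\cdot\,,\cdot).
\end{equation}
Conversely, for a symmetric 2-tensor $\kappa$ on $M$ set $\kappa^1:=(\nabla\kappa)^\circ$ and
\begin{equation}\label{eq:CS}
\begin{aligned}
C^\kappa&:=\mathrm P\nabla^2\kappa+\kappa\owedge g,\\
S^\kappa&:=r^2\,\kappa\owedge(\dd r\bullet\dd r)+r^3\,\kappa^1\owedge\dd r+r^4\,C^\kappa.
\end{aligned}
\end{equation}

\begin{theorem}[Heil--Jentsch]\label{th:1}
Let $M$ be pseudo-Riemannian of dimension $n\ge2$. Formulas~\eqref{eq:kappaS} and~\eqref{eq:CS} define bijections between the following three spaces:
\begin{enumerate}
\item[(a)] the symmetric Killing 2-tensors $\kappa$ such that, for all $x,y$,
\begin{align}
R_{x,y}\cdot\kappa&=-x\wedge y\cdot\kappa,\label{eq:a1}\\
R_{x,y}\cdot\nabla\kappa&=-x\wedge y\cdot\nabla\kappa;\label{eq:a2}
\end{align}
\item[(b)] the pairs $(\kappa,C)$, consisting of a symmetric 2-tensor and a symmetrized algebraic curvature tensor on $M$, such that, for all $x$,
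\begin{align}
C(x,\cdot\,,\cdot\,,\cdot)&=\nabla_x\nabla\kappa+2\,\kappa\owedge x^\sharp,\label{eq:b1}\\
\nabla_xC&=-\nabla\kappa\owedge x^\sharp;\label{eq:b2}
\end{align}
\item[(c)] the parallel symmetrized algebraic curvature tensors on $\hat M$.
\end{enumerate}
\end{theorem}

We call the tensors in (a) \emph{special}. The metric is always one of them. Note that in (b) the tensor $\kappa$ is not assumed to be Killing.

\subsection{Spheres and Sasakian manifolds}
A Riemannian manifold is \emph{Sasakian} if its cone has a parallel orthogonal complex structure $I$. It is \emph{3-Sasakian} if the cone has three such structures $I_1,I_2,I_3$ obeying the quaternion relations (cf.~\cite{BG}). Each $I$ has a K\"ahler form $\omega=\hat g(I\cdot,\cdot)$ and a characteristic form $\eta=\iota^*\omega(\partial_r,\cdot)$.

\begin{theorem}[Heil--Jentsch]\label{th:2}
Let $M$ be a complete, simply connected Riemannian manifold of dimension $n\ge2$.
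\begin{enumerate}
\item[(i)] If $M$ is the unit sphere, every symmetric Killing 2-tensor is special, and these tensors form a space isomorphic to that of the algebraic curvature tensors on $\R^{n+1}$.
\item[(ii)] If $M$ is 3-Sasakian and not of constant curvature, the special Killing tensors form a 7-dimensional space with basis $g$ and $\eta_i\bullet\eta_j$, $i\le j$. The tensor $\kappa=\eta_i\bullet\eta_j$ has $S^\kappa=\omega_i\owedge\omega_j$ and $C^\kappa=\frac14\,\dd\eta_i\owedge\dd\eta_j$.
\item[(iii)] If $M$ is Sasakian, but neither 3-Sasakian nor of constant curvature one, they form a 2-dimensional space with basis $g$ and $\eta\otimes\eta$.
\item[(iv)] In all other cases they are the constant multiples of $g$.
\end{enumerate}
\end{theorem}

Rescaling the metric does not change the Killing equation, so (i) describes the Killing tensors of a round sphere of any radius.

\section{The lift of a symmetric 2-tensor to the cone}
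Let $E:=r\partial_r$. For vector fields $x,y,z$ on $M$, regarded as fields on $\hat M$, and for any vector $v$ tangent to $\hat M$, the Levi-Civita connection of the cone satisfies (cf.~\cite[Ch.~1]{Ga})
\begin{equation}\label{eq:LC}
\hat\nabla_vE=v,\qquad\hat\nabla_Ex=x,\qquad\hat\nabla_xy=\nabla_xy-\ip xy\,E.
\end{equation}
Consequently the curvature $\hat R$ vanishes as soon as one argument is $E$, and
\begin{equation}\label{eq:curv}
\hat R_{x,y}z=(R_{x,y}+x\wedge y)z.
\end{equation}
The \emph{lift} of a symmetric 2-tensor $\kappa$ on $M$ is the tensor $K:=r^4\kappa$ on $\hat M$.

\begin{lemma}\label{le:lift}
The lift $K$ is Killing if and only if $\kappa$ is Killing. Conditions~\eqref{eq:a1} and~\eqref{eq:a2} together are equivalent to $\hat R\cdot K=0$ and $\hat R\cdot\hat\nabla K=0$.
\end{lemma}
\begin{proof}
Since $K(E,\cdot)=0$, we get from~\eqref{eq:LC}
\[
\hat\nabla_EK=2K,\qquad\hat\nabla_vK(E,\cdot)=-K(v,\cdot),\qquad\hat\nabla_xK(y,z)=r^4\,\nabla_x\kappa(y,z).
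\]
In one formula,
\begin{equation}\label{eq:DK}
\hat\nabla K=r^4\,\nabla\kappa+2r^3\,\kappa\owedge\dd r.
\end{equation}
The last term has cyclic sum zero, which proves the first claim. By~\eqref{eq:curv}, $\hat R_{x,y}$ annihilates $\dd r$ and acts on pullbacks as $R_{x,y}+x\wedge y$. Hence $\hat R\cdot K=0$ is equivalent to~\eqref{eq:a1}. When this holds, \eqref{eq:DK} shows that $\hat R\cdot\hat\nabla K=0$ is equivalent to~\eqref{eq:a2}.
\end{proof}

\begin{proposition}\label{p:cone}
The map $\kappa\mapsto\hat\nabla^2K$ is a bijection from \textup{(a)} to \textup{(c)}, and its inverse is~\eqref{eq:kappaS}.
\end{proposition}
\begin{proof}
Let $\kappa$ be special, and put $S:=\hat\nabla^2K$ and $T:=\hat\nabla^3K$. By Lemma~\ref{le:lift} and the Ricci identity, $S$ is symmetric in its first two arguments and $T$ is symmetric in its first three. Both are symmetric in their last two arguments. Both have vanishing cyclic sum over their last three, because $K$ is Killing. Thus $S$ is a symmetrized algebraic curvature tensor, and
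\[
T(u,u,u,v,v)=-2\,T(u,u,v,u,v)=T(u,v,v,u,u)=T(v,v,u,u,u)=0.
\]
Here the first two equalities are the cyclic identities for $T(u,u,\cdot\,,\cdot\,,\cdot)$ and $T(u,v,\cdot\,,\cdot\,,\cdot)$. Polarizing, $T=0$, so $S$ is parallel. Moreover
\[
S(E,E,\cdot\,,\cdot)=\hat\nabla_E\hat\nabla_EK-\hat\nabla_EK=2K,
\]
so~\eqref{eq:kappaS} returns $\kappa$.

Conversely, let $S$ belong to (c) and put $K:=\frac12S(E,E,\cdot\,,\cdot)$. From $\hat\nabla_vE=v$ we obtain
\begin{equation}\label{eq:KS}
\hat\nabla K=S(E,\cdot\,,\cdot\,,\cdot),\qquad\hat\nabla^2K=S,\qquad\hat\nabla^3K=0.
\end{equation}
In particular $K(E,\cdot)=0$ and $\hat\nabla_EK=2K$. Thus $E\big(K(x,y)\big)=4K(x,y)$, and $K$ is the lift of the tensor $\kappa$ in~\eqref{eq:kappaS}. The first equation in~\eqref{eq:KS} shows that $K$ is Killing. The other two give $\hat R\cdot K=0$ and $\hat R\cdot\hat\nabla K=0$ by the Ricci identity. So $\kappa$ is special by Lemma~\ref{le:lift}.
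\end{proof}

\section{Proof of Theorem~\ref{th:1}}
It remains to bring in (b) and to verify the formulas~\eqref{eq:CS}.

\begin{proposition}\label{p:cb}
Let $S$ belong to \textup{(c)}, define $\kappa$ by~\eqref{eq:kappaS} and put $C:=\iota^*S$. Then $(\kappa,C)$ belongs to \textup{(b)}, $C=C^\kappa$ and $S=S^\kappa$.
\end{proposition}
\begin{proof}
By~\eqref{eq:DK} and~\eqref{eq:KS}, along $r=1$ we have
\[
\nabla_a\kappa(b,c)=S(E,a,b,c),\qquad C(a,b,c,d)=S(a,b,c,d)
\]
for vector fields $a,b,c,d$ on $M$. Differentiate both equations in a direction $x$ by means of~\eqref{eq:LC}. Using~\eqref{eq:sym}, the first gives
\begin{equation}\label{eq:b1x}
C(x,a,b,c)=\nabla^2_{x,a}\kappa(b,c)+2\ip xa\kappa(b,c)-\ip xb\kappa(a,c)-\ip xc\kappa(a,b),
\end{equation}
which is~\eqref{eq:b1} written out. With $\beta:=\nabla\kappa=\beta^\circ$, the second gives
\begin{equation}\label{eq:b2x}
\begin{aligned}
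-\nabla_xC(a,b,c,d)={}&\ip xa\beta(b,c,d)+\ip xb\beta(a,c,d)\\
&+\ip xc\beta(d,a,b)+\ip xd\beta(c,a,b),
\end{aligned}
\end{equation}
which is~\eqref{eq:b2}.

Now apply $\mathrm P$ to~\eqref{eq:b1x}. For $2g_{12}\kappa_{34}-g_{13}\kappa_{24}-g_{14}\kappa_{23}$ the bracket in~\eqref{eq:P} equals $3(g_{12}\kappa_{34}+g_{34}\kappa_{12}-g_{14}\kappa_{23}-g_{23}\kappa_{14})$, so the projection of this tensor is $\kappa\owedge g$. Hence $C=\mathrm PC=C^\kappa$.

Finally, by~\eqref{eq:sym} a symmetrized algebraic curvature tensor on $\hat M$ is determined by its values on $(E,E,c,d)$, $(E,b,c,d)$ and $(a,b,c,d)$. For $S$ these are given by $2r^4\kappa$, $r^4\nabla\kappa$ and $r^4C$, the last one because $\hat\nabla_ES=0$. The tensor $S^\kappa$ has the same values.
\end{proof}

The key to the passage from (b) to (a) is the following lemma. Its first step is a use of pair symmetry familiar from holonomy theory (cf.~\cite{Ol}).

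\begin{lemma}\label{le:cubic}
Let $n\ge2$, and let $\kappa$ and $\sigma\ne0$ be symmetric tensors on $T_pM$ of valence two and three. If $\kappa$ satisfies~\eqref{eq:a1} and $R\cdot\sigma=0$, then $\kappa$ is a multiple of $g$.
\end{lemma}
\begin{proof}
For $x\in T_pM$ define $s=s(x)$ by $\ip s\cdot=\sigma(x,x,\cdot)$. For all $y,z$,
\[
0=(R_{y,z}\cdot\sigma)(x,x,x)=-3\ip{R_{y,z}x}{s}=-3\ip{R_{x,s}y}{z}.
\]
Thus $R_{x,s}=0$, and~\eqref{eq:a1} gives $x\wedge s\cdot\kappa=0$. Evaluating this on $(y,y)$ yields
\[
\ip sy\,\kappa(x,y)=0\qquad\text{for all }y\perp x.
\]
Let $U$ be the open set of those $x$ for which $x$ and $s(x)$ are linearly independent. For $x\in U$ the linear form $\ip s\cdot$ is non-zero on the hyperplane $x^\perp$. So $\kappa(x,\cdot)$ vanishes on $x^\perp$, which means that $x$ is an eigenvector of $\kappa$ with respect to $g$. Finitely many proper subspaces cannot cover a non-empty open set. Therefore $\kappa$ is a multiple of $g$ unless $U$ is empty.

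If $U$ is empty, then $\sigma(x,x,y)=0$ whenever $x\perp y$. Given a non-null $x$, choose a non-null $y\perp x$. The vectors $x_t=x+ty$ and $y_t=\ip xx\,y-t\ip yy\,x$ are orthogonal. Differentiating $\sigma(x_t,x_t,y_t)=0$ at $t=0$ gives
\[
\ip yy\,\sigma(x,x,x)=2\ip xx\,\sigma(y,y,x)=0.
\]
As non-null vectors are dense, $\sigma=0$, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{p:ba}
If $n\ge2$ and $(\kappa,C)$ belongs to \textup{(b)}, then $\kappa$ is special.
\end{proposition}
\begin{proof}
We may assume that $M$ is connected. Put $\beta:=\nabla\kappa$, and let $\sigma:=\beta-\beta^\circ$ be its completely symmetric part. The part of~\eqref{eq:b1x} which is skew in $x,a$ is~\eqref{eq:a1}. The cyclic sum of~\eqref{eq:b1x} over $a,b,c$ gives $\nabla\sigma=0$, as was also noted in~\cite{HJ}.

Suppose that $\kappa$ is not Killing. Then $\sigma$ is nowhere zero and $R\cdot\sigma=0$, so $\kappa=fg$ for a function $f$ by Lemma~\ref{le:cubic}. Since $\sigma(y,y,y)=\dd f(y)\ip yy$ and $\sigma$ is parallel, $\nabla\dd f=0$. Equation~\eqref{eq:b1x} now reads $C=f\,g\owedge g$. For orthogonal non-null vectors $x,y$ we have $\beta^\circ(x,y,y)=\frac23\,\dd f(x)\ip yy$. Hence~\eqref{eq:b2}, evaluated on $(x,x,y,y)$, becomes
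\[
2\,\dd f(x)\ip xx\ip yy=-\tfrac43\,\dd f(x)\ip xx\ip yy.
\]
Thus $\dd f=0$ and $\sigma=0$, a contradiction. So $\kappa$ is Killing.

Now $\beta=\beta^\circ$, and~\eqref{eq:b2} takes the form~\eqref{eq:b2x}. Differentiating~\eqref{eq:b1} therefore gives
\begin{align*}
\nabla^2_{x,y}\beta(a,b,c)={}&-\ip xy\beta(a,b,c)-\ip xa\beta(y,b,c)-\ip xb\beta(c,y,a)-\ip xc\beta(b,y,a)\\
&-2\ip ya\beta(x,b,c)+\ip yb\beta(x,a,c)+\ip yc\beta(x,a,b).
\end{align*}
Subtract the same expression with $x$ and $y$ interchanged, and use that the cyclic sum of $\beta$ vanishes:
\[
(R_{x,y}\cdot\beta)(a,b,c)=\ip xa\beta(y,b,c)+\ip xb\beta(a,y,c)+\ip xc\beta(a,b,y)-(x\leftrightarrow y).
\]
This is~\eqref{eq:a2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
The spaces (a) and (c) correspond by Proposition~\ref{p:cone}. By Proposition~\ref{p:ba}, $(\kappa,C)\mapsto\kappa$ maps (b) to (a). This map is injective because~\eqref{eq:b1} determines $C$. It is surjective by Propositions~\ref{p:cone} and~\ref{p:cb}, which also show that the partners of $\kappa$ are $(\kappa,C^\kappa)$ and $S^\kappa$.
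\end{proof}

\section{Proof of Theorem~\ref{th:2}}\label{se:class}
Fix $p\in M$. Let $H$ be the holonomy group of the simply connected manifold $\hat M$ at $(p,1)$, and let $e$ be the unit vector $E$ at this point, so that $T_pM=e^\perp$. By Theorem~\ref{th:1} and the holonomy principle, special Killing tensors correspond to $H$-invariant symmetrized algebraic curvature tensors $S$ on $T_{(p,1)}\hat M$, with $\kappa_p=\frac12S(e,e,\cdot\,,\cdot)$. We use two classical theorems.

\begin{itemize}
\item (Gallot \cite[Proposition~3.1]{Ga}, see also~\cite{Le}.) The cone over a complete Riemannian manifold of dimension at least two is flat or has irreducible holonomy algebra.
\item (Berger, see~\cite[Theorem~3.4.1]{Jo}.) If a simply connected Riemannian manifold of dimension $N$ is irreducible and not locally symmetric, its holonomy group is one of $\SO(N)$, $\U(m)$, $\SU(m)$, $\Sp(m)$, $\Sp(m)\Sp(1)$ with $m\ge2$, $\mathrm G_2$ or $\Spin(7)$, in the standard representation. Holonomy $\SU(m)$ implies that the metric is Ricci-flat. Holonomy $\Sp(m)\Sp(1)$ implies that it is Einstein with non-zero constant~\cite[14.39, 14.45]{Be}.
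\end{itemize}

By~\eqref{eq:curv}, the cone is flat exactly when $M$ is the unit sphere. Then $H$ is trivial and~\eqref{eq:a1},~\eqref{eq:a2} hold for every $\kappa$, which proves (i).

Assume from now on that $\hat M$ is not flat, and hence irreducible. It is not locally symmetric, since differentiating $\hat R_{u,v}E=0$ would then give $\hat R=0$. The group $\Sp(m)\Sp(1)$ is excluded because the Ricci tensor of $\hat M$ vanishes on $E$. The group $\SU(2)$ is excluded because $M$ would be a 3-dimensional Einstein manifold with constant $2$, hence of curvature one.

Each of the remaining groups is transitive on the unit sphere. Under the stabilizer $H_e$ we have an orthogonal splitting $e^\perp=F\oplus W$, where $F$ is the space of fixed vectors and $W$ is a non-trivial irreducible real representation (cf.~\cite{Zi}):
\[
\begin{array}{l|cccccc}
H&\SO(n+1)&\mathrm G_2&\Spin(7)&\U(m)&\SU(m),\ m\ge3&\Sp(m)\\ \hline
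H_e&\SO(n)&\SU(3)&\mathrm G_2&\U(m-1)&\SU(m-1)&\Sp(m-1)\\
W&\R^n&\C^3&\R^7&\C^{m-1}&\C^{m-1}&\mathbb H^{m-1}\\
\dim F&0&0&0&1&1&3
\end{array}
\]
Put $k:=\dim F$. A Sasakian structure gives a unit vector $Ie\in F$, and a 3-Sasakian structure gives orthonormal vectors $I_1e,I_2e,I_3e\in F$. Conversely, the table shows that $M$ is Sasakian if $k=1$ and 3-Sasakian if $k=3$. So $k=3,1,0$ in the cases (ii), (iii), (iv) respectively, and the characteristic forms $\eta_1,\dots,\eta_k$ at $p$ are dual to an orthonormal basis of $F$.

The tensors $\omega_i\owedge\omega_j$ are parallel, and~\eqref{eq:kappaS} sends them to $\eta_i\bullet\eta_j$. By~\eqref{eq:LC} we have $\nabla\eta_i=\iota^*\omega_i$, so $\dd\eta_i=2\,\iota^*\omega_i$. Propositions~\ref{p:cone} and~\ref{p:cb} now show that $\kappa=\eta_i\bullet\eta_j$ is special, with $S^\kappa=\omega_i\owedge\omega_j$ and $C^\kappa=\frac14\,\dd\eta_i\owedge\dd\eta_j$. Since $W\neq0$, the $1+k(k+1)/2$ tensors
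\begin{equation}\label{eq:basis}
g,\qquad\eta_i\bullet\eta_j\quad(1\le i\le j\le k)
\end{equation}
are linearly independent at $p$.

Finally, let $\kappa$ be any special Killing tensor. The form $\kappa_p$ is $H_e$-invariant. It vanishes on $F\times W$, because $W$ has no non-zero fixed vector. It is a multiple of $g$ on $W$, because its eigenspaces there are invariant. After subtracting a constant linear combination of the tensors~\eqref{eq:basis}, we may therefore assume $\kappa_p=0$. Then the corresponding $S$ satisfies $S(e,e,\cdot\,,\cdot)=0$. By transitivity of $H$, $S(v,v,\cdot\,,\cdot)=0$ for all $v$. Hence $S=0$ and $\kappa=0$. So~\eqref{eq:basis} is a basis of the space of special Killing tensors, which proves (ii), (iii) and (iv).\qed

\end{document}
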